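\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\large\bf Exact TYZ expansion for the Kepler manifolds\\ of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\small
Gramchev and Loi proved that the Tian--Yau--Zelditch (TYZ) expansion of the Kepler manifold is finite and has an exponentially small remainder. We prove this for the manifold of elements of any given rank $\ell$ in any irreducible Hermitian Jordan triple, with the trace norm as K\"ahler potential. These manifolds are the holomorphic nilpotent orbits, and the Kepler manifold is one of the examples of rank one. Kempf's distortion function turns out to be an exact sum of $2^\ell$ exponentials with rational coefficients. In every case we determine the last nonzero TYZ coefficient and the optimal exponential rate of the remainder. The expansion is also finite for all positive powers of the potential. The proof rests on a third order differential identity, which evaluates the Laguerre average of a Jack polynomial in the squared variables.

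\medskip\noindent
{\it Keywords}: K\"ahler manifolds; quantization; TYZ expansion; nilpotent orbits; Jack polynomials.

\noindent{\it Subj.\ Class}: 53C55, 32A25, 32M15, 33C52.}

\section{Introduction and statement of the results}

Let $\omega=\frac{i}{2\pi}\partial\bar\partial\rho$ be a K\"ahler form on a complex manifold $X$ of dimension $n$. For $m>0$ consider the Hilbert space of holomorphic functions that are square integrable for $e^{-m\rho}\omega^n/n!$. If $(f_j)$ is an orthonormal basis, \emph{Kempf's distortion function} is
\[
T_m=e^{-m\rho}\sum_j|f_j|^2 .
\]
It goes back to Rawnsley \cite{Ra}. Its analogue on a compact polarized manifold has the \emph{TYZ expansion} $T_m\sim\sum_{j\ge0}a_jm^{n-j}$, whose coefficients are curvature invariants \cite{Ti,Ca,Ze,Lu}. As a rule this series is infinite.

The Kepler manifold $T^*S^n\setminus0$ is the cone $\{z\in\C^{n+1}\setminus0: z\cdot z=0\}$, and the length $|x|$ of the covector is a potential for its symplectic form. The main theorem of Gramchev and Loi \cite{GL} states that here $a_j=0$ for $j>n-2$, and that the remainder is exponentially small for $|x|\ge\delta>0$, with analytic bounds on its derivatives.

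Bommier-Hato, Engli\v s and Youssfi \cite{BEY} treated the powers of $|x|$ by means of Mittag-Leffler functions. Engli\v s and Upmeier \cite{EU} introduced the \emph{Jordan--Kepler manifolds} of higher rank. They obtained asymptotic expansions when the potential is a power of the Euclidean norm, and in a bounded variant. In rank at least two, however, the potential of the canonical symplectic form is not a function of the Euclidean norm. Our aim is to prove the theorem of \cite{GL} for this form in all ranks, and to make it sharp.

Let $Z$ be an irreducible Hermitian Jordan triple of rank $r$, with multiplicities $a,b$ (see \cite{EU}). The possibilities are:
\begin{itemize}
\item complex $r\times(r+b)$ matrices ($a=2$, also when $r=1$);
\item symmetric matrices ($a=1$, $b=0$) and skew matrices ($a=4$, $b=0,2$);
\item the spin factors $\C^{a+2}$ ($r=2$, $b=0$);
\item two exceptional triples, with $(r,a,b)=(2,6,4)$ and $(3,8,0)$.
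\end{itemize}
Fix $1\le\ell\le r$ and let $X\subset Z$ be the manifold of elements of rank $\ell$. Put
\[
k=a/2,\qquad q=r-\ell,\qquad c=1+b+aq,\qquad n=\dim X=\ell c+a\tbinom\ell2 .
\]
Each $z\in X$ is a sum $\sum s_ie_i$, with orthogonal minimal tripotents $e_i$ and singular values $s_1\ge\dots\ge s_\ell>0$. We take
\[
\rho=s_1+\dots+s_\ell,\qquad \omega=\tfrac{i}{2\pi}\partial\bar\partial\rho .
\]
Up to a constant factor, $(X,\omega)$ is a holomorphic nilpotent orbit with its Kirillov--Kostant--Souriau form (cf.\ \cite{Ve,Hu}). This fact motivates the choice of $\rho$ and is not used below. The Kepler manifold is the case $Z=\C^{n+1}$, $\ell=1$, $\rho=|x|$.

For $\eps\in\{\pm1\}^\ell$ write $\eps s=(\eps_1s_1,\dots,\eps_\ell s_\ell)$ and $\eps\cdot s=\sum\eps_is_i$.

\begin{theorem}\label{main}
For all $Z$ and $\ell$ there is a symmetric rational function $A=a_0+\dots+a_{n-\ell}$ of $s$, given by \eqref{defA} below, such that for all $m>0$
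\begin{equation}\label{exact}
T_m=m^n\sum_{\eps\in\{\pm1\}^\ell}A(m\eps s)\,e^{m(\eps\cdot s-\rho)} .
\end{equation}
Here $a_0=1$, and $a_j$ is homogeneous of degree $-j$, with poles only on the hyperplanes $s_i+s_{i'}=0$, $i\le i'$. Where singular values coincide, the sum \eqref{exact} is extended by continuity.

Let $R_m=T_m-\sum_ja_jm^{n-j}$. There are $C,N$, depending only on $X$, such that
\begin{equation}\label{rem}
\Big|\frac{\partial^\alpha R_m}{\partial s^\alpha}\Big|\le
C\,\frac{\alpha!}{(\vartheta s_\ell)^{|\alpha|}}\,m^n(ms_\ell)^Ne^{-2(1-\vartheta)ms_\ell}
\end{equation}
for $ms_\ell\ge1$, $0<\vartheta\le\frac12$ and all multi-indices $\alpha$. In particular
$|R_m|\le Cm^n(ms_\ell)^Ne^{-2ms_\ell}$.
\end{theorem}

\begin{theorem}\label{sharp}
If $\ell=1$ or $s_{\ell-1}>s_\ell$, then $R_m\sim m^ne^{-2ms_\ell}$ as $m\to\infty$. The largest $L$ with $a_L\not\equiv0$ is
\[
L=\begin{cases}
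\max\limits_{0\le j\le\ell}\ j\big(a(\ell-j)+2\lfloor c/2\rfloor-1\big),& a\text{ even},\\
n-\ell,& a\text{ odd},\ \ell\text{ even},\\
n-r,& a=1,\ \ell\text{ odd},\\
n-3,& a\ge3\text{ odd},\ \ell=1.
\end{cases}
\]
These four cases cover all $Z$ and $\ell$.
\end{theorem}

\begin{theorem}\label{powers}
For every $\beta>0$ the function $\rho^\beta$ is a K\"ahler potential on $X$. On each compact set its distortion function is
\[
\sum_{j=0}^{n-1}b_j(s)\rho^{-j\beta}m^{n-j}+O(e^{-\varepsilon m})
\]
for some $\varepsilon>0$, where $b_0=1$ and the $b_j$ are rational and homogeneous of degree $0$.
\end{theorem}

For the Kepler manifold, \eqref{exact} shows that the term with factor $e^{-m|x|}$ allowed in \cite{GL} is absent, and Theorem \ref{sharp} shows that $a_{n-2}=0$ for even $n\ge4$. The main new content is the case $\ell\ge2$. For $\ell=1$ the potentials in Theorem \ref{powers} are those of \cite{BEY,EU}. The spin factors with $\ell=2$ are related to the Kepler manifold by the double cover used in \cite{OPY}. We make no claim about nilpotent orbits that are not holomorphic.

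In Section \ref{kempf} we expand $T_m$ in Jack polynomials. In Section \ref{tyz} we sum the series and estimate the remainder. Sections \ref{opt} and \ref{pow} contain the proofs of Theorems \ref{sharp} and \ref{powers}.

\section{Kempf's distortion function for the Jordan--Kepler manifolds}\label{kempf}

We write $t_i=s_i^2$, $\partial_i=s_i\,\partial/\partial s_i$, $v_{ij}=v_i-v_j$ and $\Delta(v)=\prod_{i<j}v_{ij}$. Further, $\delta=(\ell-1,\dots,0)$, $\one=(1,\dots,1)$, the $\e_i$ are the unit vectors, the $p_j$ are the power sums, and $(x)_j=\Gamma(x+j)/\Gamma(x)$. Put
\[
h(x)=\frac{\Gamma(x+1+b+kq)\,\Gamma(x+k+kq)}{\Gamma(x+1)\,\Gamma(x+k)} .
\]
If $kq\in\Z$, then $h=(x+1)_{b+kq}(x+k)_{kq}$. Otherwise $a$ and $q$ are odd, $b=0$, and $h=(x+1)_{k+kq-1}(x+k)_{1+kq-k}$. In both cases $h$ is a monic polynomial of degree $c-1$, and
\begin{equation}\label{zeros}
h(-j)=0\quad\text{for all integers } 1\le j\le(c-1)/2 .
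\end{equation}

\begin{lemma}\label{measure}
The form $\omega$ is K\"ahler. The image of $\omega^n/n!$ under $z\mapsto s$ is a constant multiple of $\Delta(s)^{2k}\prod s_i^{c-1}ds$, and
\begin{equation}\label{vol}
\int_Xe^{-\rho}\frac{\omega^n}{n!}=2^{-n}V,\qquad
V=\prod_{j=0}^{\ell-1}\frac{\Gamma(c+kj)}{\Gamma(1+kj)\,h(kj)} .
\end{equation}
\end{lemma}

\begin{proof}
Normalize by $\{e_i,e_i,e_i\}=2e_i$ and $(e_i|e_i)=1$. The operator $\frac12\{z,z,\cdot\}$ has constant rank on $X$. Its inverse square root, taken on its range, sends $z$ to $e=\sum e_i$. Hence $e$ and $\rho=(z|e)$ are real analytic on $X$.

The trace norm is dual to the spectral norm, so $\rho(z')\ge\re(z'|e)$, with equality at $z'=z$. Thus $d\rho(\xi)=\re(\xi|e)$. The $\C$-linear part of the derivative of $\{e,z,e\}=2z$ is $\{e,z,\partial e(\xi)\}=\xi$.

The tangent space is the sum of the Peirce spaces $Z_{ii},Z_{ij},Z_{0i}$ of $e_1,\dots,e_\ell$, of dimensions $1,a,c-1$. With $s_0=0$, the operator $\{e,z,\cdot\}$ acts on $Z_{ij}$ as $s_i+s_j$. So the Levi form of $\rho$ is
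\[
\tfrac12(\partial e(\xi)|\xi)=\sum\frac{|\xi_{ij}|^2}{2(s_i+s_j)},
\]
where $\xi_{ij}$ is the component in $Z_{ij}$. It is positive, with determinant $2^{-n}\prod(2s_i^c)^{-1}\prod_{i<j}(s_i+s_j)^{-2k}$.

Let $\Lambda$ be the Euclidean volume on $X$. By the polar decomposition in \cite[Section 3]{EU}, the image of $\pi^{-n}\Lambda$ is $C_X\Delta(t)^{2k}\prod t_i^{c-1}dt$, and the integral of $e^{-\sum t_i}$ against it is $V$. Multiplying by the determinant gives $2^{-n}C_X\Delta(s)^{2k}\prod s_i^{c-1}ds$.
\end{proof}

We next list the known facts on Jack polynomials that we use. Until the end of the proof of Proposition \ref{product}, $k$ is an arbitrary positive number. Let $P_\lambda(t)$ be the monic Jack polynomial with parameter $1/k$. The rule $P_{\lambda+\one}=t_1\cdots t_\ell P_\lambda$ defines it for all \emph{signatures}, that is, weakly decreasing $\lambda\in\Z^\ell$. Set
\[
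v=\lambda+k\delta,\qquad \phi_\lambda=\frac{P_\lambda}{P_\lambda(\one)},\qquad
Q^{(k)}_v=\prod_{i<j}\frac{\Gamma(v_{ij}+1)}{\Gamma(v_{ij}+1-k)}\,P_\lambda .
\]
For $k=0$, $Q_v^{(0)}$ is the monomial symmetric function, and (c) and (d) below remain valid.

\medskip\noindent
(a) \emph{Evaluation and Pieri formulas} \cite[VI.10]{Ma}. The number $Q_v^{(k)}(\one)$ is a constant multiple of $\pi_k(v)=\prod_{i<j}v_{ij}\Gamma(v_{ij}+k)/\Gamma(v_{ij}+1-k)$, and
\[
p_1(t)\,\phi_\lambda=\sum_ic_i(v)\,\phi_{\lambda+\e_i},\qquad c_i(v)=\prod_{j\ne i}\frac{v_{ij}+k}{v_{ij}} .
\]
Here $c_i(v)=0$ if $\lambda+\e_i$ is not a signature.

\medskip\noindent
(b) \emph{Kadell's integral in Laguerre form} \cite{Ka}. For partitions $\lambda$ and $\gamma>0$,
\[
\int\phi_\lambda(s)\,d\mu_\gamma=C_k\prod_i\Gamma(v_i+\gamma),\qquad
d\mu_\gamma=e^{-\rho}\Delta(s)^{2k}\prod s_i^{\gamma-1}ds .
\]
Integrals are over $s_1>\dots>s_\ell>0$, and $C_k$ depends only on $k,\ell$.

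\medskip\noindent
(c) \emph{Calogero--Sutherland operators} \cite{OS,HS}. Put $w_{ij}=2s_is_j/(t_i-t_j)$ and $U_{ij}=k(k-1)w_{ij}^2$. There is an algebra homomorphism $f\mapsto H_f$ from symmetric polynomials in $y_1,\dots,y_\ell$ to differential operators, with
\begin{equation}\label{match}
H_{\prod(u+y_i)}=\sum_M\ \prod_{\{i,j\}\in M}U_{ij}\prod_{i\notin\cup M}(u+\partial_i),
\end{equation}
where $M$ runs over the sets of disjoint pairs of indices. The function $\Delta(t)^k\prod s_i^\gamma\,P_\lambda(t)$ is an eigenfunction of $H_f$, with eigenvalue $f(2v+\gamma\one)$. We put $D_f^{(k)}=\Delta(t)^{-k}H_{f(\cdot/2)}\Delta(t)^k$, so that $D^{(k)}_fQ^{(k)}_v=f(v)Q_v^{(k)}$.

\medskip\noindent
(d) \emph{Opdam's shift operator} \cite{Op}, \cite[Part I, Ch.\ 3]{HS}. There is a symmetric differential operator $\cG_k$, with coefficients rational in $t$ and principal part $\Delta(t)^{-1}\Delta(\partial/2)$, such that $\cG_kQ_v^{(k)}=Q_v^{(k+1)}$ if $\lambda$ is strictly decreasing, and $\cG_kQ_v^{(k)}=0$ otherwise. The operator $\widetilde\cG=\Delta(t)^{k+1}\cG_k\Delta(t)^{-k}$ satisfies
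\begin{equation}\label{adj}
\widetilde\cG^{\,T}\widetilde\cG=\pm H_f,\qquad f=\prod_{i<j}(y_{ij}^2/4-k^2).
\end{equation}
Transposes are always taken with respect to $\prod ds_i/s_i$.

\medskip
Since $\rho$ is linear in $s$, we need the integral of $\phi_\lambda(t)$ rather than that of $\phi_\lambda(s)$. We obtain it from two identities, which will be used again to sum the series for $T_m$. Let
\[
\Theta(y)=p_3+2kp_1^2+(2k-1)p_1,\qquad \Theta^-(y)=-\Theta(-y).
\]

\begin{lemma}\label{third}
The function $\psi=e^{\rho}\prod_{i<j}\big(\frac{s_i-s_j}{s_i+s_j}\big)^k$ satisfies
\begin{equation}\label{pde}
H_{\Theta^-}\psi=\sum_it_i(\partial_i+3-2k)\psi .
\end{equation}
So does every branch of $\psi(\eps s)$.
\end{lemma}

\begin{proof}
By \eqref{match} and Newton's formulas, $H_{p_1}=\sum\partial_i$ and $H_{p_3}=\sum\partial_i^3-3\sum_{i\ne j}U_{ij}\partial_i$. We have $\partial_i\psi=(s_i+B_i)\psi$, where $B_i=k\sum_{j\ne i}w_{ij}$. Also $\partial_iw_{ij}=-w_{ij}^2-\chi_{ij}$, where $\chi_{ij}=2s_is_j/(s_i+s_j)^2$. With $C_i=\sum_{j\ne i}(k^2w_{ij}^2+k\chi_{ij})$ we obtain
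\[
\psi^{-1}H_{p_3}\psi=\sum_i\big[(s_i+B_i)^3+3(s_i+B_i)(s_i-C_i)+s_i+\partial_i^2B_i\big].
\]
We sort the right side by degree in $s$. We shall use the Lagrange identity $\sum_{i\in I}t_i/\prod_{j\in I\setminus i}(t_i-t_j)=0$, valid for $|I|\ge3$.

The part of degree $0$ is $\sum(B_i^3-3B_iC_i+\partial_i^2B_i)$. Its terms with two indices cancel by antisymmetry. Those with four indices cancel by the Lagrange identity. Among those with three indices, the terms $w_{ij}^2w_{il}$ cancel, and each triple leaves a multiple of
\[
\sum_{\rm cyc}\chi_{ij}(w_{il}+w_{jl})
=\frac{4s_is_js_l}{\Delta(t_i,t_j,t_l)}\sum_{\rm cyc}(s_i-s_j)(s_is_j-s_l^2)=0 .
\]
The part of degree $1$ is $\rho+3\sum s_i(B_i^2+B_i-C_i)$. It equals $\rho$, by the Lagrange identity for three indices and by $(s_i-s_j)w_{ij}=(s_i+s_j)\chi_{ij}$.

The rest is $\sum t_i(s_i+3B_i+3)$. As $\sum t_iB_i=k(\rho^2-\sum t_i)$, we get
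\[
H_{p_3}\psi=\sum t_i(\partial_i+3-2k)\psi+(2k\rho^2+\rho)\psi .
\]
Now $H_{p_1}\psi=\rho\psi$ and $H_{p_1}^2\psi=(\rho^2+\rho)\psi$ give \eqref{pde}. Both operators in \eqref{pde} commute with sign changes.
\end{proof}

\begin{lemma}
The following identity of rational functions holds:
\begin{equation}\label{rat}
\sum_iy_i(y_i+1)(y_i+2k-1)\prod_{j\ne i}\frac{(y_{ij}+2k)(y_i+y_j)}{y_{ij}(y_i+y_j+2k)}=\Theta(y).
\end{equation}
\end{lemma}

\begin{proof}
The left side is the sum of the finite residues of
\[
\frac{\zeta-(k-1)^2}{4k}\prod_j\frac{\zeta-(y_j-k)^2}{\zeta-(y_j+k)^2}.
\]
The coefficient of $1/\zeta$ at infinity is $\sum y_j(y_j+k)^2+4k\sum_{i<j}y_iy_j-(k-1)^2p_1$, which is $\Theta(y)$.
\end{proof}

The product in the next formula resembles the one in Kawanaka's identity for Macdonald polynomials, proved in \cite{LSW}. Our proof does not use that identity.

\begin{proposition}\label{product}
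For $k,\gamma>0$ and every partition $\lambda$,
\[
N_\lambda(\gamma):=\int\phi_\lambda(s_1^2,\dots,s_\ell^2)\,d\mu_\gamma=C_kF(2v+\gamma\one),
\]
where
\[
F(y)=\prod_i\Gamma(y_i)\prod_{i<j}\frac{\Gamma\big(\frac{y_i+y_j}2\big)}{\Gamma\big(\frac{y_i+y_j}2+k\big)} .
\]
\end{proposition}

\begin{proof}
For $\lambda=0$ the product telescopes to $\prod_{j=0}^{\ell-1}\Gamma(\gamma+kj)$, in agreement with (b). For any signature $\lambda$ and large $\gamma$ put $y=2v+\gamma\one$ and
\[
n_\lambda=N_\lambda/N_0,\qquad f_\lambda=F(y)/F(2k\delta+\gamma\one).
\]
For a partition $\lambda$, expand $\phi_\lambda(t)$ in Jack polynomials of $s$ and apply (b). This shows that $n_\lambda$ is a polynomial in $\gamma$, with coefficients rational in $k$. Moreover, for integers $p\ge0$,
\begin{equation}\label{transl}
n_{\lambda-p\one}(\gamma)=f_{-p\one}(\gamma)\,n_\lambda(\gamma-2p),\qquad
f_{\lambda-p\one}(\gamma)=f_{-p\one}(\gamma)\,f_\lambda(\gamma-2p).
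\end{equation}
So all $n_\lambda$ and $f_\lambda$ are rational in $(\gamma,k)$, and we may assume that $k>3$ is transcendental. Their poles in $\gamma$, and the zeros of $f_\lambda$, lie in the sets $\Z-kj$ with $0\le j\le2\ell-2$.

Let $\Psi_\lambda=\Delta(t)^k\prod s_i^\gamma\,\phi_\lambda(t)$, so that $N_\lambda=\int\psi(-s)\Psi_\lambda\prod ds_i/s_i$. The Pieri formula and $[H_{p_2},p_1(t)]=4\sum t_i(\partial_i+1)$ give
\begin{equation}\label{raise}
\sum_it_i\partial_i\Psi_\lambda=\sum_iy_ic_i(v)\Psi_{\lambda+\e_i}.
\end{equation}
Integrate equation \eqref{pde} for $\psi(-s)$ against $\Psi_\lambda$, and integrate by parts. There are no boundary terms, since $k>3$ and $\gamma$ is large. The transposes of the two operators are $-H_\Theta$ and $-\sum t_i(\partial_i+2k-1)$. Hence
\begin{equation}\label{rec}
\Theta(y)\,n_\lambda=\sum_i(y_i+2k-1)\,c_i(v)\,n_{\lambda+\e_i},
\end{equation}
identically in $\gamma$. By \eqref{rat}, the $f_\lambda$ satisfy the same relation.

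Take $\gamma=\gamma_*=1-2k\ell$, which is not a pole. Then $y_i=2\lambda_i+1-2ki$, so $y_1+2k-1=2\lambda_1$. Thus, if $\lambda_1\le0$, only signatures with nonpositive entries occur in \eqref{rec}. As a polynomial in $k$, $\Theta(y)$ has integer coefficients, and that of $k^2$ is
\[
8\sum_i\lambda_i\big(3i^2-\ell(\ell+1)\big).
\]
The numbers $3i^2-\ell(\ell+1)$ increase and have positive sum. The numbers $-\lambda_i\ge0$ increase weakly. So this coefficient is negative for $\lambda\ne0$, and then $\Theta(y)\ne0$.

Induction on $-\sum\lambda_i$ now gives $n_\lambda(\gamma_*)=f_\lambda(\gamma_*)$ whenever $\lambda_1\le0$. For a partition $\lambda$, \eqref{transl} then shows that $n_\lambda=f_\lambda$ at $\gamma_*-2p$ for all $p\ge\lambda_1$. Hence $n_\lambda=f_\lambda$ identically.
\end{proof}

We return to $k=a/2$. The reduction of the kernel to moments in the next proof follows \cite{EU}. The dilation argument is that of \cite{GL}, where it is attributed to Engli\v s.

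\begin{proposition}
We have $T_m=m^ne^{-m\rho}\cK(ms)$, where
\begin{equation}\label{series}
\cK(s)=2^n\sum_{\lambda_\ell\ge0}\ \prod_i\frac{h(v_i)}{\Gamma(2v_i+c)}
\prod_{i<j}\frac{\Gamma(v_i+v_j+c+k)}{\Gamma(v_i+v_j+c)}\ Q_v^{(k)}(t).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $z\mapsto mz$ reduces us to $m=1$. If $c\ge2$, every holomorphic function on $X$ extends to the closure $\overline X$ \cite[Section 2]{EU}. If $c=1$, then $X$ is the complement of a hypersurface in $Z$. The density of $\omega^n$ is bounded below on bounded sets, so square integrable holomorphic functions again extend.

The Hilbert space is therefore the orthogonal sum of the Peter--Weyl spaces of polynomials $\mathcal P_\lambda(Z)$, where $\lambda$ has at most $\ell$ parts. These are irreducible and pairwise inequivalent under the automorphism group of $Z$. On the diagonal, the reproducing kernel of $\mathcal P_\lambda$ is a multiple of $\phi_\lambda(t)$ \cite{FK,EU}, and its weighted integral is $\dim\mathcal P_\lambda$. By Lemma \ref{measure}, the kernel of the whole space is proportional to $\sum\dim\mathcal P_\lambda\,\phi_\lambda(t)/N_\lambda(c)$.

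By Upmeier's formula \cite{Up}, $\dim\mathcal P_\lambda$ is proportional to $\pi_k(v')\prod_{i=1}^r(v'_i+1)_b$, where $v'_i=\lambda_i+k(r-i)$ for $1\le i\le r$. The factors with $i\le\ell<j$ telescope, which leaves a constant times $\pi_k(v)\prod_{i=1}^\ell h(v_i)$. Now (a) and Proposition \ref{product} give \eqref{series} up to a constant factor. The term $\lambda=0$ of \eqref{series} is $2^n/V$, so the factor is $1$ by \eqref{vol}.
\end{proof}

\section{TYZ expansion for the Jordan--Kepler manifolds}\label{tyz}

As in \cite{GL,EU}, we write the kernel as a differential operator applied to a simpler function. Let $\kappa\in\{0,\frac12\}$ be the fractional part of $k$, and define
\[
J=\prod_is_i^{c-1}\prod_{i<j}(s_i+s_j)^{2\kappa},\qquad
P(v)=\prod_ih(v_i)\prod_{i<j}(v_i+v_j+c-\kappa)_{k+\kappa},
\]
\begin{equation}\label{defA}
\cS=2^{n-\ell}\,\cG_{k-1}\cdots\cG_{\kappa+1}\cG_\kappa\,D_P^{(\kappa)},\qquad
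A=e^{-\rho}\,\cS\big(e^\rho/J\big).
\end{equation}
There are $k-\kappa$ shift operators in $\cS$.

\begin{lemma}\label{base}
Write $c-1=2p+\eta$, with $p\in\Z$ and $\eta\in\{0,1\}$. Then, with $v=\lambda+\kappa\delta$,
\[
\sum_\eps\frac{e^{\eps\cdot s}}{J(\eps s)}
=2^\ell\sum_{\lambda_\ell\ge-p}\ \prod_i\frac1{\Gamma(2v_i+c)}
\prod_{i<j}\frac{\Gamma(v_i+v_j+c-\kappa)}{\Gamma(v_i+v_j+c)}\ Q_v^{(\kappa)}(t).
\]
\end{lemma}

\begin{proof}
Multiplication by $\prod t_i^p$ reduces us to $p=0$. For $\kappa=0$ the formula is a product of Taylor series of $\cosh s_i$ or of $s_i^{-1}\sinh s_i$.

Let $\kappa=\frac12$, and call the left side $G$. The Vandermonde determinant gives
\[
G=\frac{\det\big(g_{\ell-j}(t_i)\big)}{\Delta(t)},\qquad
g_j(x^2)=\sum_\pm(\pm x)^{j-\eta}e^{\pm x}=2\sum_{\nu\ge0}\frac{x^{2\nu}}{\Gamma(2\nu+\eta-j+1)} .
\]
So $G$ is entire in $t$, and
\[
G(0)=\det\Big(\frac2{\Gamma(2\nu+\eta-j+1)}\Big)_{\nu,j=0}^{\ell-1}
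=2^\ell\prod_{j=0}^{\ell-1}\frac{2^jj!}{(2j+\eta)!}.
\]
The constant term on the right side of the lemma telescopes to
\[
2^\ell\prod_{j=0}^{\ell-1}\frac{\Gamma(\frac j2+1)\,\Gamma(\frac{j+1}2+\eta)}{\Gamma(j+1+\eta)\,\Gamma(j+\frac12+\eta)},
\]
which equals $G(0)$ by the duplication formula.

Write $G=\sum g(y)Q_v^{(1/2)}$, with $y=2v+\eta\one$. The function $\Delta(t)^{1/2}\prod s_i^\eta\,G$ is a combination of the $\psi(\eps s)$ with parameter $\frac12$, so it satisfies \eqref{pde}. Use the Pieri formula, \eqref{raise} and $\pi_{1/2}=\Delta$ to compare coefficients:
\begin{equation}\label{rec2}
(p_3-p_1^2)(y)\,g(y)=\sum_iy_i\,g(y-2\e_i)\prod_{j\ne i}\frac{y_{ij}-1}{y_{ij}} .
\end{equation}
The sum is over those $i$ for which $\lambda-\e_i$ is a partition.

The $y_i$ are distinct nonnegative integers. Adjoining a new largest element $Y$ to a set of such integers, with sum $S$, increases $p_3-p_1^2$ by $Y(Y^2-Y-2S)\ge0$. Hence $p_3=p_1^2$ only for $y=\delta$ and $y=\delta+\one$. Since $y_\ell\equiv\eta\pmod2$, this means $\lambda=0$. So \eqref{rec2} determines $G$ from $G(0)$.

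It remains to check that the asserted coefficients satisfy \eqref{rec2}. For them,
\[
\frac{g(y-2\e_i)}{g(y)}=y_i(y_i-1)\prod_{j\ne i}\frac{y_i+y_j}{y_i+y_j-1}.
\]
Thus \eqref{rec2}, summed over all $i$, is identity \eqref{rat} at $-y$ with parameter $\frac12$. Evaluate it at $y+\tau\one$ and let $\tau\to0$. If $\lambda_i=\lambda_{i+1}$, the $i$th term contains the factor $y_{i,i+1}-1=0$. If $\lambda_\ell=0$, the last term contains $(\eta+\tau)^2(\eta+\tau-1)$. Its denominator has at most a simple zero for $\eta=0$, and none for $\eta=1$. So all the unwanted terms disappear.
\end{proof}

\begin{proof}[Proof of formula \eqref{exact}]
Apply $\cS$ to Lemma \ref{base}, degree by degree. The operator $D_P^{(\kappa)}$ multiplies each term by $P(v)$. By \eqref{zeros} this removes the terms with $\lambda_\ell<0$. The shift operators turn $Q_v^{(\kappa)}$ into $Q_v^{(k)}$ when $v-k\delta$ is a partition, and kill it otherwise. The result is \eqref{series}. Since $\cS$ commutes with sign changes,
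\begin{equation}\label{K}
\cK(s)=\sum_\eps A(\eps s)\,e^{\eps\cdot s},
\end{equation}
which gives \eqref{exact}.

The operator $\cS\circ J^{-1}$ has order $n-\ell$ and lowers the degree in $s$ by $n-\ell$. Hence, for any function $\Phi$ of one variable,
\begin{equation}\label{Phi}
\cS\big(\Phi(\rho)/J\big)=\sum_{j=0}^{n-\ell}a_j(s)\,\Phi^{(n-\ell-j)}(\rho),
\end{equation}
where $a_j$ is symmetric, rational and homogeneous of degree $-j$. The principal symbol gives
\[
a_0=J^{-1}\,\frac{\Delta(s)^{k-\kappa}}{\Delta(t)^{k-\kappa}}\prod_is_i^{c-1}\prod_{i<j}(s_i+s_j)^{k+\kappa}=1 .
\]
Finally, $\cS$ preserves symmetric polynomials in $t$. It therefore has polynomial coefficients when written in the elementary symmetric functions $\sigma_j(t)$. The Jacobian of $\sigma(s)\mapsto\sigma(t)$ is $\Pi=\prod_{i\le j}(s_i+s_j)$. So the $a_j$ have poles only on $\Pi=0$.
\end{proof}

The uniformity in \eqref{rem} requires a bound for $A$ when the singular values have very different sizes.

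\begin{lemma}\label{growth}
There are $C,M$ such that, for $u\in\C^\ell$ with all $|u_i|\ge\frac14$,
\[
|A(u)|\le C\prod_{i<j}\Big(\frac{\max(|u_i|,|u_j|)}{|u_i+u_j|}\Big)^M .
\]
\end{lemma}

\begin{proof}
Fix a set $I$ of indices, and let $\nu$ be the number of pairs $i<j$ that meet $I$. Write $\deg_I$ for the degree in the variables indexed by $I$. Give an operator $\sum f_\alpha\partial^\alpha$ with rational coefficients the weight $\max(\deg_If_\alpha+\sum_{i\in I}\alpha_i)$. The associated graded ring consists of differential operators in the $\partial_j$, $j\notin I$, over a commutative domain. So weights add under composition. They are unchanged by transposition and by conjugation with powers of $\Delta(t)$.

By \eqref{match}, $H_{\sigma_j}$ has weight at most $\min(j,|I|)=\deg_I\sigma_j$. The leading parts of the $\sigma_j$ for $\deg_I$ are algebraically independent. Hence $H_f$ has weight at most $\deg_If$ for every $f$. By \eqref{adj}, $\widetilde\cG$ has weight at most $\nu$, so each shift operator has weight at most $-\nu$. The weight of $\cS$ is thus at most
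\[
|I|(c-1)+(k+\kappa)\nu-(k-\kappa)\nu=\deg_IJ .
\]
It follows that $\deg_IA\le0$.

Choose $M$ so that $\Pi^MA$ is a polynomial. For every $I$, each of its monomials has $\deg_I$ at most $\deg_I\Pi^M$. Order the variables by size and use summation by parts on the exponents. This bounds each monomial by $C\prod_{i\le j}\max(|u_i|,|u_j|)^M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the estimate \eqref{rem}]
The function $R(u)=e^{-\sum u_i}\cK(u)-A(u)$ is holomorphic where all $\re u_i>0$, and $R_m(s)=m^nR(ms)$. By Cauchy's inequalities it suffices to prove
\begin{equation}\label{poly}
|R(u')|\le C(ms_\ell)^Ne^{-2(1-\vartheta)ms_\ell}\qquad\text{for } |u_i'-ms_i|\le\vartheta ms_\ell .
\end{equation}
Consider $u=u'+\tau(1,2,\dots,\ell)$. Two coordinates agree for at most $\binom\ell2$ values of $\tau$. So there is a circle $|\tau|=\tau_0\le1/(4\ell)$ on which $|u_i-u_j|\ge c_0$ for all $i\ne j$, where $c_0>0$ depends only on $\ell$. By the maximum principle it is enough to estimate $R(u)$ on this circle. There
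\[
\re u_i\ge\tfrac14,\qquad |u_i|\le8\re u_i,\qquad \re u_i\ge(1-\vartheta)ms_\ell-\tfrac14 .
\]
Apply Lemma \ref{growth} to $\eps u$. A pair with $\eps_i=\eps_j$ contributes at most $8^M$. A pair with $\eps_i=1$, $\eps_j=-1$ contributes at most $(1+|u_j|/c_0)^M$. So the term of $R(u)$ indexed by $\eps\ne\one$ is bounded by
\begin{equation}\label{term}
C\prod_{\eps_j=-1}(1+\re u_j)^Ne^{-2\re u_j}.
\end{equation}
This gives \eqref{poly} and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{example}
For complex $r\times(r+b)$ matrices of rank $\ell$, formula \eqref{defA} becomes
\[
A=\frac{e^{-\rho}}{\Delta(t)}\det\Big[(\partial_i+c)^{2(\ell-j)}\,2^{c-1}h(\partial_i/2)\big(s_i^{1-c}e^{s_i}\big)\Big]_{i,j=1}^\ell .
\]
For invertible $2\times2$ matrices it gives $A=1+3/(s_1+s_2)$.
\end{example}

\section{Proof that the expansion is sharp}\label{opt}

We prove Theorem \ref{sharp}. Suppose that $\ell=1$ or $s_{\ell-1}>s_\ell$, and let $\eps=(1,\dots,1,-1)$. Then $\eps s$ is not a pole of the $a_j$, so $A(m\eps s)\to1$. By the argument leading to \eqref{term}, the other terms of $R_m$, if any, add up to $O(m^{N'}e^{-2ms_{\ell-1}})$. This proves the first assertion.

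By \eqref{Phi} with $\Phi=e^{m\rho}$, we have $L=n-\ell-p_*$, where $p_*$ is the order of vanishing of $\cS(e^{m\rho}/J)$ at $m=0$. Equivalently, $p_*$ is the least $p\ge0$ with $\cS(\rho^p/J)\ne0$.

\medskip\noindent{\bf Case 1: $a$ even.}
For $v\in\C^\ell$ let $f_v=\cG_{k-1}\cdots\cG_0\sum_{w\in S_\ell}t^{wv}$. Its Taylor coefficients at $t=\one$ are polynomials in $v$. For decreasing $v\in\Z^\ell$ we have $f_v=Q_v^{(k)}$ if all gaps are at least $k$, and $f_v=0$ otherwise. By Zariski density, $f_v$ vanishes on the hyperplanes $v_{ij}=0,\pm1,\dots,\pm(k-1)$. For the same reason, $f_v(\one)$ is a nonzero constant times
\[
\pi_k(v)=\prod_{i<j}\prod_{l=0}^{k-1}(v_{ij}^2-l^2).
\]
So $f_v\ne0$ off these hyperplanes. By (c) and (d), $D_f^{(k)}f_v=f(v)f_v$ for all symmetric $f$. Hence nonzero $f_v$ from different $S_\ell$-orbits are linearly independent.

Now $\rho^p/J$ is a combination, with positive coefficients, of all $t^v$ such that $2v_i\in\Z$, $2v_i\ge1-c$ and $2\sum v_i=p-\ell(c-1)$. For these $v$, we have $P(v)=0$ exactly when some $v_i$ is a negative integer. Therefore $L=a\binom\ell2-\min2\sum v_i$. The minimum is over those $v$, for any $p$, that have no negative integer entry and no integer difference of modulus less than $k$.

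Suppose that $j$ entries are not integers. They are at least $-c'/2$, where $c'=2\lfloor c/2\rfloor-1$, and they are spaced by at least $k$. The other entries are at least $0$, with the same spacing. The minimum for this $j$ is $a\binom j2-jc'+a\binom{\ell-j}2$. Hence $L=\max_jj(a(\ell-j)+c')$.

\medskip\noindent{\bf Case 2: $a\ge3$ odd.}
Here $Z$ is a spin factor. If $\ell=1$, then $h(x)=(x+\frac a2)(x+1)_{a-1}$ and $\cS(\rho^p/J)=2^ah(\frac{p-a}2)\rho^{p-a}$. So $p_*=2$.

If $\ell=2$, then $J=\rho$, and $D_P^{(1/2)}$ multiplies $1/\rho$ by $(\frac12)_{k+1/2}$. Each shift operator equals $(\partial_1-\partial_2)/(2t_1-2t_2)$, and acts on functions of $\rho$ as $\frac1{2\rho}\frac d{d\rho}$. So $p_*=0$.

\medskip\noindent{\bf Case 3: $a=1$.}
Here $c-1=q$ and $h(x)=2^{-q}(2x+1)_q$. We must show that $p_*=0$ for even $\ell$, and $p_*=q$ for odd $\ell$. With $\psi_0=e^{-\rho}\psi$, (c) gives
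\[
\Delta(t)^{1/2}\prod s_i^q\ \cS(\rho^p/J)=H_{\widetilde P}(\rho^p\psi_0),\qquad
\widetilde P=\prod_i(y_i-q+1)_q\prod_{i<j}(y_i+y_j+1).
\]

Take $p=0$ for even $\ell$ and $p=q$ for odd $\ell$. Split the variables into consecutive pairs, leaving $s_1$ alone if $\ell$ is odd. Keep the logarithmic ratio $x_\nu$ within each pair fixed, and let the ratios of consecutive blocks tend to infinity. The $U_{ij}$ joining different blocks tend to $0$, and $s_1^{-p}\rho^p\psi_0\to\prod\tanh^{1/2}(x_\nu/2)$, with all derivatives.

On $s_1^p$ times a function of the $x_\nu$, the limit of \eqref{match} acts as $\prod(u^2-W_\nu)$, with an extra factor $u+q$ for odd $\ell$. Here
\[
W_\nu=\frac{\partial^2}{\partial x_\nu^2}+\frac1{4\sinh^2x_\nu}.
\]
So the limit of $H_{\widetilde P}$ is obtained by putting $\xi_\nu^2=W_\nu$ in $\widetilde P(\xi_1,-\xi_1,\dots)$, or in $\widetilde P(q,\xi_1,-\xi_1,\dots)$ for odd $\ell$. Neither polynomial is zero.

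Near $x=i\pi$, the operator $W$ turns a leading term $(x-i\pi)^\gamma$ into $(\gamma-\frac12)^2(x-i\pi)^{\gamma-2}$. For $\tanh^{1/2}(x/2)$ we have $\gamma=-\frac12$. The functions $W^j\tanh^{1/2}(x/2)$ are therefore linearly independent. So the limit is nonzero, and $p_*\le p$.

It remains to show that $p_*\ge q$ for odd $\ell$. Regard $s$ as the singular values of a real $\ell\times\ell$ matrix $Y$ close to a positive diagonal matrix. The zonal polynomial $P_\lambda(Y^TY)$ is a matrix coefficient of the representation of $GL_\ell$ of highest weight $2\lambda$. By Capelli's identity \cite{HU}, the operator $\det(\partial_Y)^q\circ(\det Y)^q$ multiplies it by $\prod(2v_i+1)_q$. On functions of $s$, this operator is thus a multiple of the factor $D^{(1/2)}_{\prod h(v_i)}$ of $\cS$. It suffices to prove
\begin{equation}\label{cap}
\det(\partial_Y)^q\,\frac{e^{m\rho}}{\prod_{i<j}(s_i+s_j)}=O(m^q)\qquad(m\to0).
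\end{equation}

Let $\chi$ be a cutoff on $SO(\ell)$, with small support and equal to $1$ near the identity. Let $\delta_0$ be the Dirac measure on skew matrices. The polar decomposition gives
\[
\frac{e^{m\rho}}{\prod_{i<j}(s_i+s_j)}=C\int_{SO(\ell)}\chi(O)\,\delta_0\big((OY)_{\rm skew}\big)\,e^{m\operatorname{tr}OY}dO ,
\]
because, for symmetric $S$ with eigenvalues $s_i$, the map $B\mapsto BS+SB$ on skew matrices has determinant $\prod_{i<j}(s_i+s_j)$.

The operator $\det(\partial_Y)$ is invariant under $Y\mapsto OY$. Its $q$th power sends $e^{m\operatorname{tr}Y}\delta_0(Y_{\rm skew})$ to $e^{m\operatorname{tr}Y}\det(m+\Xi)^q\delta_0$, where $\Xi$ is a skew matrix of commuting derivatives. Since $\ell$ is odd, $\det(m+\Xi)$ is divisible by $m$. This proves \eqref{cap}, and Theorem \ref{sharp}. \qed

\section{Expansion for the powers of the potential}\label{pow}

We prove Theorem \ref{powers} by combining \eqref{K} with the Mittag-Leffler argument of \cite{BEY,EU}.

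The Levi form found in Lemma \ref{measure} gives $|\partial\rho|^2=\rho$. Hence $\rho^\beta$ is strictly plurisubharmonic, and its volume form is $\beta^{n+1}\rho^{n(\beta-1)}\omega^n/n!$. By radial integration, the new kernel $\cK_\beta$ arises from $\cK$ on multiplying the part of degree $d$ in $s$ by $\beta^{-n}\Gamma(d+n)/\Gamma(d/\beta+n)$.

The function $\cS(\rho^p/J)$ has degree $d=p-n+\ell$. So \eqref{K} and \eqref{Phi} yield the exact formula
\begin{equation}\label{Kbeta}
\cK_\beta(s)=\beta^{-n}\sum_\eps\sum_{i=0}^{n-\ell}a_i(\eps s)\,E^{(n-1-i)}(\eps\cdot s),
\qquad E(x)=x^{\ell-1}\sum_{p\ge0}\frac{x^p}{\Gamma(p/\beta+\gamma)},
\end{equation}
where $\gamma=n-(n-\ell)/\beta$. The distortion function is $m^ne^{-m\rho^\beta}\cK_\beta(m^{1/\beta}s)$.

The classical asymptotics of the Mittag-Leffler function \cite[\S18.1]{Er} give $|E(x)|\le C(1+|x|)^Ne^{|x|^\beta}$ on $\C$. For some $\varepsilon>0$, they also give $E=O(e^{(1-\varepsilon)|x|^\beta})$ in a thin sector about the negative axis, and
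\[
E(x)=\beta\,x^{(n-1)(1-\beta)}e^{x^\beta}+O\big(e^{(1-\varepsilon)|x|^\beta}\big)
\]
in a thin sector about the positive axis. By Cauchy's inequalities these estimates may be differentiated.

For $\eps\ne\pm\one$ we have $|\eps\cdot s|\le\rho-2s_\ell$. So, on compact sets, all of \eqref{Kbeta} except the main term for $\eps=\one$ makes an exponentially small contribution to the distortion function. The apparent poles at $s_i=s_j$ are handled by the maximum principle, as in the proof of \eqref{poly}. Finally,
\[
\beta^{1-n}e^{-x^\beta}\frac{d^{\,n-1-i}}{dx^{n-1-i}}\big(x^{(n-1)(1-\beta)}e^{x^\beta}\big)
=x^i\sum_{j=i}^{n-1}c_{ij}\,x^{-j\beta}
\]
for constants $c_{ij}$ with $c_{00}=1$. Theorem \ref{powers} follows, with $b_j=\sum_{i\le j}c_{ij}\rho^ia_i$, where $a_i=0$ for $i>n-\ell$. \qed

\end{document}
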